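\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\makeatletter
\def\section{\@startsection{section}{1}{\z@}{-3.5ex plus -1ex minus -.2ex}{1.5ex plus .2ex}{\large\bfseries}}
\def\subsection{\@startsection{subsection}{2}{\z@}{-3.25ex plus -1ex minus -.2ex}{-.5em}{\normalsize\bfseries}}
\makeatother
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\End}{\mathcal End}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ts}{\par\medskip\noindent\textbf{Proof.}\ \ }
\newcommand{\eop}{{\unskip\nobreak\hfill$\Box$\par}}

\title{The Hitchin System and Dual Conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

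\begin{document}
\maketitle

\section{Introduction}

\subsection{}
Hitchin's integrable system \cite{H1} lives on the cotangent bundle of a moduli space of bundles over a curve. Let $C$ be a smooth complex projective curve of genus $g\geq2$, with canonical bundle $K$. Let $\M$ be the moduli space of semi-stable rank two bundles on $C$ with trivial determinant, and let $\M^s$ be its stable locus. The cotangent vectors at $E\in\M^s$ are the Higgs fields on $E$, and the hamiltonians are the components of the Hitchin map
$$
\det:\ T^*_E\M=H^0(C,\End_0(E)\otimes K)\longrightarrow H^0(C,2K).
$$
Van Geemen and Previato \cite{GP} evaluated this map on a family of Higgs fields in every genus, and went on to find the hamiltonians for $g=2$. We give a short proof of their results, in the sharp form which they conjectured.

\subsection{}\label{defs}
Let $P=\Pic^{g-1}(C)$, let $\Theta\subset P$ be the theta divisor, and put $\xi'=K\otimes\xi^{-1}$ for $\xi\in P$. A semi-stable $E$ with trivial determinant defines a divisor (\cite{B})
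$$
D_E=\{\xi\in P:\ H^0(E\otimes\xi)\neq0\}\in|2\Theta|.
$$
If $\xi$ is a smooth point of $D_E$, then $H^0(E\otimes\xi)$ and $H^0(E\otimes\xi')$ are spanned by single sections $s_\xi$ and $s_{\xi'}$ (see \ref{gauss}). As $S^2E\cong\End_0(E)$, their two products are a Higgs field and a one form:
$$
\Phi_\xi=s_\xi s_{\xi'}\in H^0(S^2E\otimes K),\qquad
\omega_\xi=s_\xi\wedge s_{\xi'}\in H^0(K).
$$

\subsection{}\label{ham}
For $g=2$ we write
$$
C:\quad y^2=f(x)=(x-\la_1)\cdots(x-\la_6),\qquad V=H^0(P,2\Theta),\quad W=V^*.
$$
Then $\M=\PP V\cong\PP^3$ (\cite{NR}), where $\PP V$ is the space of lines in $V$. A point of $T^*\PP V$ is a pair $(q,p)\in V\times W$ with $q\neq0$ and $\langle q,p\rangle=0$, modulo $(q,p)\mapsto(tq,t^{-1}p)$.

A basis of $V$ gives alternating forms $z_{ab}(p,p')=p_ap'_b-p_bp'_a$ on $W$, and from these the Klein coordinates of lines in $\PP W$ (here $\ii=\sqrt{-1}$):
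\begin{equation}\label{klein}
\begin{array}{lll}
X_1=z_{01}+z_{23},\quad&X_3=\ii(z_{02}+z_{13}),\quad&X_5=z_{03}+z_{12},\\
X_2=\ii(z_{01}-z_{23}),\quad&X_4=z_{02}-z_{13},&X_6=\ii(z_{03}-z_{12}).
\end{array}
\end{equation}
Define $\e_i=\e_i(q)\in W$ by $X_i(\e_i,\cdot)=q$, and put
$$
m_{ij}(q,p)=X_j(\e_i,p),\qquad
H_i(q,p)=\sum_{j\neq i}\frac{m_{ij}^2}{\la_i-\la_j}.
$$
The $H_i$ have bidegree $(2,2)$, so they are functions on $T^*\PP^3$. They are the hamiltonians of \cite[\S5]{GP}, except that the scaling of the $\e_i$ used there changes the signs of $H_2,H_3,H_6$.

\subsection{Theorem.}\label{main}
(i) In any genus, let $E$ be semi-stable and let $\xi$ be a smooth point of $D_E$. Then $\omega_\xi$ is non-zero, it represents the image of $\xi$ under the Gauss map of $D_E$, and $\det\Phi_\xi=-\frac14\omega_\xi^2$.

(ii) Let $g=2$. There are a basis of $V$ and a constant $c\neq0$ such that every Higgs field $\Phi=(q,p)\in T^*\M^s$ satisfies
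$$
c\,\det\Phi=\sum_{i=1}^6\frac{H_i(q,p)}{x-\la_i}\,(dx)^2 .
$$

(iii) Any three of the $H_i$ Poisson commute and are functionally independent on $T^*\PP^3$.

\subsection{}
In \cite{GP}, the $H_i$ are identified with Hitchin's hamiltonians up to multiplication by functions of $q$. The proof passes through Prym varieties of plane quartics and the bitangents of a Kummer surface, and the Poisson brackets are checked by computer. Gaw\c{e}dzki and Tran-Ngoc-Bich \cite{GT} obtained (ii) by adding to this a self-duality theorem, proved by a calculation with theta functions. They note that \cite{GJ} offers an indirect route as well. They also evaluate $c$, which depends on the normalization of Serre duality and which we leave unspecified. Heu and Loray \cite{HL1,HL2} computed the hamiltonians from an explicit universal family on a double cover of $\M$, followed by explicit changes of coordinates.

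Our argument runs as follows. For each $x$, the Hitchin map defines a conic $Q_x$ in the plane $\PP T^*_E\M$, and we compute its \emph{dual}. On the line joining $\Phi_\xi$ and $\Phi_\eta$, the equation of the dual conic is the resultant of two binary quadrics which are already factored, so its four zeros in $x$ can be read off (\ref{res}). The function $\sum X_i^2/(x-\la_i)$ has the same zeros (\ref{secant}). This determines the dual conic, and dualizing again gives (ii), with a factor $c(q)$ which is constant for reasons of degree. No Prym varieties, bitangents, self-duality or machine computations are needed, nor is Hitchin's integrability theorem.

\subsection{}
Several ingredients are not new. The fields $\Phi_\xi$ come from \cite{GP}, and the derivative in \ref{deriv} is standard (see \cite{L}). The secants of the Kummer surface and their four associated points of $C$ are used in \cite{GT}. There the Hitchin map at those points is shown to be a square along the secant, and Lemma \ref{res} is a variant of that fact with a direct proof. Projective duality also appears in the work of Hwang and Ramanan on the Hitchin discriminant and Hecke curves \cite{HR}.

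Section \ref{lines} is classical in substance. The zeros of $\sum X_i^2/(x-\la_i)$ are Klein's elliptic line coordinates (see \cite{Hu} for this circle of ideas), and the divisor computation is the one underlying Jacobi inversion \cite{M2}. The bracket computation in \ref{cihs} is the usual one for hamiltonians of Neumann and Gaudin type (cf.\ \cite[\S7]{GT}).

\section{Higgs fields}

\subsection{}\label{binary}
We identify $S^2E$ with $\End_0(E)$ by letting a product $ab$ act as
$$
e\longmapsto\tfrac12\big((a\wedge e)\,b+(b\wedge e)\,a\big).
$$
This is the trace-free part of the map $e\mapsto(a\wedge e)b$, whose eigenvalues are $0$ and $a\wedge b$. Hence
\begin{equation}\label{disc}
\det(ab)=-\tfrac14(a\wedge b)^2 .
\end{equation}
In particular $\Phi_\xi$ is the trace-free part of the composition $E\to\xi\to E\otimes K$, as in \cite{GP}. For a trace-free $v$ we have $va\wedge b+a\wedge vb=0$, and so
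\begin{equation}\label{trace}
\tr(v\circ ab)=-\,va\wedge b .
\end{equation}

\subsection{}\label{deriv}
Let $(F_t)_{t\in T}$ be a family of bundles on $C$ with $\chi(F_t)=0$, over a smooth base. Locally on $T$, for an effective divisor $D$ of large degree, the restriction $H^0(F_t(D))\to H^0(F_t(D)|_D)$ is given by a square matrix $\gamma(t)$. Its kernel and cokernel are $H^0(F_t)$ and $H^1(F_t)$, also after base change. The function $\theta=\det\gamma$ cuts out the locus $H^0(F_t)\neq0$. This is how the scheme structure of $D_E$ is defined.

Let $F$ be a member of the family at which $\theta$ vanishes. We have $d\theta=\tr(\adj(\gamma)\,d\gamma)$, where $\adj$ denotes the adjugate matrix. If $h^0(F)\geq2$, then $\adj(\gamma)=0$ and $d\theta=0$. If $h^0(F)=1$, then $\adj(\gamma)$ is a non-zero multiple of $s\otimes s^*$, where $s$ spans $H^0(F)$ and $s^*$ spans $H^1(F)^*=H^0(F^*\otimes K)$.

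A tangent vector to $T$ gives a first order deformation $0\to F\to F_v\to F\to0$, with class $v\in H^1(\End(F))$. By the snake lemma, the derivative of $\gamma$ induces the connecting map $H^0(F)\to H^1(F)$, which is the cup product with $v$. Thus for $h^0(F)=1$, up to a non-zero constant,
\begin{equation}\label{dtheta}
d\theta(v)=\langle vs,s^*\rangle\in H^1(K)=\CC .
\end{equation}

\subsection{Proposition.}\label{gauss}
Let $E$ be semi-stable and let $\xi$ be a smooth point of $D_E$. Then $h^0(E\otimes\xi)=h^0(E\otimes\xi')=1$, and Theorem \ref{main}(i) holds. If $E$ is stable, the set $\{E_1\in\M:\xi\in D_{E_1}\}$ is a smooth hypersurface near $E$, with conormal vector $\Phi_\xi$.

\ts
Apply \ref{deriv} to $F=E\otimes\xi$, with $\xi$ varying. Since $d\theta\neq0$ we get $h^0(F)=h^1(F)=1$. The wedge product identifies $F^*\otimes K$ with $E\otimes\xi'$, and \eqref{dtheta} becomes
$$
d\theta(v)=vs_\xi\wedge s_{\xi'} .
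$$
For $v\in H^1(\cO)=T_\xi P$ this is $v\,\omega_\xi$. So $\omega_\xi$ is non-zero and is the equation of $T_\xi D_E$. Now \eqref{disc} gives $\det\Phi_\xi=-\frac14\omega_\xi^2$, and in particular $\Phi_\xi\neq0$.

Next let $E$ be stable. Fix $\xi$ and let $E$ vary in a local universal family. For $v\in H^1(\End_0(E))=T_E\M$, the same formula and \eqref{trace} give $d\theta(v)=-\tr(v\Phi_\xi)$. Thus $d\theta$ is the non-zero covector $-\Phi_\xi$.
\eop

\section{The genus two case}

\subsection{}\label{facts}
For the rest of the paper $g=2$. We use the following two standard facts.
\begin{itemize}
\item[(a)] The map $E\mapsto D_E$ is an isomorphism $\M\to\PP V$, and the complement of $\M^s$ is an irreducible quartic surface (\cite{NR}).
\item[(b)] The system $|2\Theta|$ defines a morphism $\delta:P\to\PP W$ with fibres $\{\xi,\xi'\}$. Its image is an irreducible quartic, the Kummer surface $S$ (\cite[Ch.~6]{GH}).
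\end{itemize}
Let $E=[q]$ be stable and let $U=q^\perp\subset W$, so that $U=T^*_E\M$. The bundles $E_1$ with $\xi\in D_{E_1}$ form the plane in $\PP V$ with equation $\delta(\xi)$. By Proposition \ref{gauss}, for every smooth point $\xi$ of $D_E$,
\begin{equation}\label{phidelta}
\Phi_\xi\in U\ \text{ represents the point }\ \delta(\xi)\in S\cap\PP U .
\end{equation}

On $U$ the Hitchin map has the form
$$
\det\Phi=Q_x(\Phi)\,(dx/y)^2,
$$
where $Q_x$ is a quadratic form whose coefficients are polynomials of degree at most two in $x$. We also write $Q_x$ for the associated bilinear form. The dual conic is given by the following quadratic form on $\wedge^2U$:
$$
R_x(p\wedge p')=Q_x(p)\,Q_x(p')-Q_x(p,p')^2 .
$$

\subsection{Definitions.}\label{udef}
Let $\sigma$ be the hyperelliptic involution, so that $\sigma^*\xi=\xi'$ for $\xi\in P$. Let $\xi,\eta\in P$ with $\eta\neq\xi,\xi'$. The bundles $\xi\otimes\eta$ and $\xi\otimes\eta'$ have degree two and differ from $K$, so they have unique effective divisors $A$ and $B$. Writing $A+B=r_1+\dots+r_4$, we put
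$$
u_{\xi,\eta}(x)=\prod_{k=1}^4\big(x-x(r_k)\big),
$$
where a factor with $x(r_k)=\infty$ is omitted. For polynomials in $x$, the sign $\sim$ will mean equality up to a non-zero factor independent of $x$.

\subsection{Lemma.}\label{res}
Let $E$ be stable and let $\xi,\eta$ be smooth points of $D_E$ with $\eta\neq\xi,\xi'$. Then
$$
R_x(\Phi_\xi\wedge\Phi_\eta)\sim u_{\xi,\eta}(x).
$$

\ts
Put $(a,b,c,d)=(s_\xi,s_{\xi'},s_\eta,s_{\eta'})$, and abbreviate $a\wedge b$ to $[ab]$. The bilinear form associated with $\det$ takes on $ab$ and $cd$ the value
$$
-\tfrac12\tr(ab\circ cd)=\tfrac14\big([ac][bd]+[ad][bc]\big).
$$
Combining this with \eqref{disc} and the identity $[ab][cd]=[ac][bd]-[ad][bc]$, we find
$$
R_x(\Phi_\xi\wedge\Phi_\eta)\,(dx/y)^4=-\tfrac14\,[ac]\,[bd]\,[ad]\,[bc].
$$
None of $a,b,c,d$ has a zero, since $E$ has no line subbundle of degree $\geq0$. So $a$ and $c$ embed the non-isomorphic bundles $\xi^{-1}$ and $\eta^{-1}$ as subbundles of $E$, and therefore $[ac]\neq0$. The other three factors are non-zero for the same reason.

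The four factors are sections of $\xi\otimes\eta$, $\xi'\otimes\eta'$, $\xi\otimes\eta'$ and $\xi'\otimes\eta$. Their divisors are therefore $A$, $\sigma A$, $B$ and $\sigma B$. The sum of these is the divisor of $u_{\xi,\eta}(x)(dx/y)^4$.
\eop

\section{Computing the Hitchin map}

\subsection{}\label{basis}
The polynomial $u_{\xi,\eta}$ can also be expressed through the secant line $\ell=\delta(\xi)\wedge\delta(\eta)$ of $S$. Proposition \ref{secant}, whose proof involves only line bundles, provides a basis of $V$ whose Klein coordinates satisfy
\begin{equation}\label{key}
f(x)\sum_{i=1}^6\frac{X_i(\ell)^2}{x-\la_i}\ \sim\ u_{\xi,\eta}(x)
\qquad\text{for all }\eta\neq\xi,\xi'.
\end{equation}
We fix this basis. We also view $X_i$ as the isomorphism $W\to V$, $w\mapsto X_i(w,\cdot)$, so that $\e_i=X_i^{-1}q$. For example,
\begin{equation}\label{eps}
\e_1=(q_1,-q_0,q_3,-q_2),\qquad \e_2=-\ii\,(q_1,-q_0,-q_3,q_2).
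\end{equation}

\subsection{Lemma.}\label{linalg}
(i) Let $q\neq0$. The $\e_i$ lie in $U=q^\perp$, and there is a volume form $[\,\cdot,\cdot,\cdot\,]$ on $U$ with $X_i(p,p')=[\e_i,p,p']$ for all $i$ and all $p,p'\in U$.

(ii) For $i\neq j$ we have $X_jX_i^{-1}=-X_iX_j^{-1}$.

\ts
First, $\langle q,\e_i\rangle=X_i(\e_i,\e_i)=0$. From \eqref{klein} we see that $X_i\wedge X_j=0$ for $i\neq j$ and that $X_i\wedge X_i=2\Omega$, where $\Omega=z_{01}\wedge z_{23}$. Contracting the last relation with $\e_i$ gives
\begin{equation}\label{contract}
q\wedge X_i=\Omega(X_i^{-1}q,\cdot,\cdot,\cdot)\qquad(q\in V).
\end{equation}
Choose $w\in W$ with $\langle q,w\rangle=1$ and evaluate on $(w,p,p')$. This proves (i), with $[e,p,p']=\Omega(e,w,p,p')$.

Contracting $X_i\wedge X_j=0$ with $\e_i$ gives $q\wedge X_j+(X_jX_i^{-1}q)\wedge X_i=0$. By \eqref{contract} this says $X_j^{-1}+X_i^{-1}X_jX_i^{-1}=0$, which is (ii).
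\eop

\subsection{Proposition.}\label{fibre}
For general $q$ there is a scalar $c(q)$ such that, for all $p\in q^\perp$,
\begin{equation}\label{formula}
f(x)\sum_{i=1}^6\frac{H_i(q,p)}{x-\la_i}=c(q)\,Q_x(p).
\end{equation}

\ts
For general $q$ the bundle $E$ is stable, and by Bertini's theorem $D_E$ and the plane quartic $S\cap\PP U$ are smooth. By \eqref{phidelta}, a general line $\ell\subset\PP U$ is spanned by two fields $\Phi_\xi,\Phi_\eta$ as in Lemma \ref{res}. Comparing that lemma with \eqref{key} gives
$$
R_x(\ell)=a(\ell)\,f(x)\sum_i\frac{X_i(\ell)^2}{x-\la_i},\qquad a(\ell)\neq0 .
$$
Putting $x=\la_i$ shows that $a=R_{\la_i}/(f'(\la_i)X_i^2)$ for every $i$. The linear forms $X_1,X_2$ on $\wedge^2U$ are independent, by Lemma \ref{linalg}(i) and \eqref{eps}. So the rational function $a$ on $\PP(\wedge^2U)$ has no poles, and is a non-zero constant.

Choose a basis of $U$ of volume one and identify $p\wedge p'$ with the cross product $p\times p'$. Then $R_x$ has matrix $\adj Q_x$, and $X_i$ is the dot product with $\e_i$. We have proved
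\begin{equation}\label{adj}
\adj Q_x=a\,f(x)\,N_x,\qquad N_x=\sum_i\frac{\e_i\e_i^{t}}{x-\la_i}.
\end{equation}
In particular $\adj Q_{\la_i}$ has rank one, so $\det Q_{\la_i}=0$. As $\det Q_x$ has degree at most six, $\det Q_x=b\,f(x)$ for a scalar $b$.

For $3\times3$ matrices one has $\adj\adj Q=(\det Q)\,Q$. Taking adjugates in \eqref{adj} therefore gives
$$
b\,Q_x=a^2f(x)\adj N_x .
$$
Finally $m_{ij}=[\e_j,\e_i,p]=-m_{ji}$, so the Cauchy--Binet formula and partial fractions give
$$
p^{t}(\adj N_x)\,p=\sum_{i<j}\frac{[\e_i,\e_j,p]^2}{(x-\la_i)(x-\la_j)}
=\sum_i\frac{H_i(q,p)}{x-\la_i}.
$$
Thus \eqref{formula} holds with $c(q)=b/a^2$.
\eop

\subsection{Proposition.}\label{const}
The factor $c(q)$ is a non-zero constant, and \eqref{formula} holds on all of $T^*\M^s$. Since $y^2=f(x)$, this proves Theorem \ref{main}(ii).

\ts
We first check that the Hitchin map does not vanish identically on $T^*_E\M$ for any stable $E$. A linear space of nilpotent $2\times2$ matrices has dimension at most one. So if all Higgs fields on $E$ were nilpotent, they would kill a common line subbundle $L$ and lie in $\operatorname{Hom}(E/L,L\otimes K)=H^0(L^2\otimes K)$. Stability gives $\deg(L^2\otimes K)\leq0$, so this space has dimension at most one, whereas $\dim T^*_E\M=3$.

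Both $Q_x$ and the left side of \eqref{formula} are regular sections of the vector bundle $S^2T\M^s\otimes\CC[x]_{\leq5}$. They are generically proportional, and $Q_x$ vanishes nowhere. Hence $c$ is a regular function on $\M^s$, and \eqref{formula} holds on all of $T^*\M^s$. In particular
\begin{equation}\label{HQ}
f'(\la_i)\,H_i=c\,Q_{\la_i}.
\end{equation}
The function $c$ is not identically zero, because $H_1$ is not: at $q=(1,0,0,0)$, $p=(0,0,1,0)$ it equals $(\la_1-\la_5)^{-1}-(\la_1-\la_6)^{-1}$.

Let $k$ be the irreducible quartic form which vanishes on $\M\setminus\M^s$. Write $c=F/k^n$, with $n\geq0$ and $F$ a form of degree $4n$ prime to $k$. Fix a general $p\in W$ and let $q$ vary in $p^\perp$. On this subspace $F$ and $k$ remain coprime, $H_1(\cdot,p)$ is a non-zero quadratic form, and $Q_{\la_1}(p)$ is a polynomial in $q$ divided by a power of $k$. By \eqref{HQ}, $F$ divides $H_1(\cdot,p)$ there. So $4n\leq2$, that is, $n=0$.
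\eop

\subsection{Proposition.}\label{cihs}
The $H_i$ Poisson commute, and any three of them are functionally independent. Thus Theorem \ref{main}(iii) holds.

\ts
We have $m_{ij}=\langle\Gamma_{ij}q,p\rangle$ with $\Gamma_{ij}=X_jX_i^{-1}$. So $m_{ij}$ is the momentum function of the linear vector field $\Gamma_{ij}$, and Poisson brackets correspond, up to a fixed sign, to commutators.

Let $i,j,k,l$ be distinct. Clearly $\Gamma_{jk}\Gamma_{ij}=\Gamma_{ik}$, and Lemma \ref{linalg}(ii) gives $\Gamma_{ij}\Gamma_{jk}=\Gamma_{ji}\Gamma_{kj}=-\Gamma_{ik}$. So two of these operators with exactly one common index anticommute, and $\Gamma_{ij}$ commutes with $\Gamma_{kl}=\Gamma_{il}\Gamma_{ki}$. Therefore
$$
\{m_{ij},m_{jk}\}=\kappa\,m_{ik},\qquad\{m_{ij},m_{kl}\}=0,
$$
where $\kappa=\pm2$ depends only on the sign convention. With $\la_{ij}=\la_i-\la_j$ we get
$$
\{H_i,H_j\}=4\kappa\sum_{k\neq i,j}m_{ij}m_{jk}m_{ik}
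\Big(\frac1{\la_{ij}\la_{jk}}-\frac1{\la_{ij}\la_{ik}}-\frac1{\la_{ik}\la_{jk}}\Big).
$$
Each term is zero, because $\la_{ik}=\la_{ij}+\la_{jk}$.

By \eqref{HQ}, any three of the $H_i$ are the components of the Hitchin map in some basis of $H^0(2K)$. So it suffices to show that $\det:U\to H^0(2K)$ is dominant for general $q$. The smooth curve $D_E$ has ample canonical bundle, by adjunction, so its Gauss map is not constant. By Theorem \ref{main}(i), the irreducible variety $\overline{\det(U)}$ contains the two-dimensional cone of squares of one forms.

Suppose that it equals this cone, and write $Q_x=\alpha x^2+2\beta x+\gamma$. Then $\beta^2=\alpha\gamma$ as polynomials on $U$. In the notation of \ref{fibre} we have $\det\alpha=b=ca^2\neq0$, so $\alpha$ is irreducible and $\beta=t\alpha$ for a scalar $t$. Then $Q_x=(x+t)^2\alpha$, and taking determinants gives $f=(x+t)^6$. This is impossible, since the $\la_i$ are distinct.
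\eop

\section{Klein coordinates and the Kummer surface}\label{lines}

\subsection{}
It remains to construct the basis used in \ref{basis}. Of the preceding sections we need only \ref{facts}(b) and the definitions in \ref{udef}. Let $w_i\in C$ be the Weierstrass point over $\la_i$, and put
$$
\Theta_i=\{\cO(w_i+r):\ r\in C\}\subset\Pic^2(C).
$$
This divisor is invariant under $\sigma^*$ and contains $K$. Let $Z_i$ be the divisor on $P\times P$ which is the sum of the pull-backs of $\Theta_i$ along the two maps $(\xi,\eta)\mapsto\xi\otimes\eta$ and $(\xi,\eta)\mapsto\xi\otimes\eta'$. For $\eta\neq\xi,\xi'$ we have
\begin{equation}\label{Z}
(\xi,\eta)\in Z_i\ \Longleftrightarrow\ w_i\ \text{occurs in}\ A+B .
\end{equation}

\subsection{Proposition.}\label{secant}
There is a basis of $V$ whose Klein coordinates satisfy \eqref{key}.

\ts
We construct six forms $X_i$ which satisfy \eqref{key}, and then find a basis in which they are given by \eqref{klein}.

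The divisor $Z_i$ is symmetric in $\xi$ and $\eta$, because $\xi'\otimes\eta=\sigma^*(\xi\otimes\eta')$. Its restriction to $P\times\{\eta\}$ is the sum of two opposite translates of $\Theta$, because $\eta(-w_i)\otimes\eta'(-w_i)=\cO$. By the theorem of the square and the seesaw principle (\cite{M1}), $\cO(Z_i)\cong\cO(2\Theta)\boxtimes\cO(2\Theta)$. Hence $Z_i$ is the divisor of $X_i(\delta(\xi),\delta(\eta))$ for a bilinear form $X_i\in V\otimes V$ on $W$.

Since $K\in\Theta_i$, the divisor $Z_i$ contains the diagonal. The quadratic form $X_i(p,p)$ thus vanishes on the irreducible quartic $S$, and must be zero. So $X_i$ is alternating.

The function $h=(x-\la_i)/(x-\la_1)$ on $C$ has divisor $2w_i-2w_1$. Therefore the rational function $\cO(r_1+r_2)\mapsto h(r_1)h(r_2)$ on $\Pic^2(C)$ has divisor $2\Theta_i-2\Theta_1$. It follows that $u_{\xi,\eta}(\la_i)/u_{\xi,\eta}(\la_1)$ has divisor $2Z_i-2Z_1$ on $P\times P$. This is also the divisor of $X_i(\ell)^2/X_1(\ell)^2$, where $\ell=\delta(\xi)\wedge\delta(\eta)$. We can thus multiply the $X_i$ by constants so that
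$$
\big(X_1(\ell)^2:\dots:X_6(\ell)^2\big)=
\Big(\frac{u_{\xi,\eta}(\la_1)}{f'(\la_1)}:\dots:\frac{u_{\xi,\eta}(\la_6)}{f'(\la_6)}\Big)
$$
for general $(\xi,\eta)$. By continuity this holds for all $\eta\neq\xi,\xi'$, since by \eqref{Z} at most four entries vanish on either side. The entries on the right are the residues of $u_{\xi,\eta}/f$, so \eqref{key} follows by partial fractions. As $\deg u_{\xi,\eta}\leq4$, the coefficient of $x^5$ in \eqref{key} shows that
\begin{equation}\label{grass}
X_1^2+\dots+X_6^2=0
\end{equation}
on all secants of $S$, and hence on all lines in $\PP W$.

Next we show that the $X_i$ are linearly independent. Suppose that $\sum t_kX_k=0$. Given $i\neq j$, choose $(\xi,\eta)$ so that $A+B$ is the sum of the four Weierstrass points other than $w_i$ and $w_j$. This is possible because $(\xi,\eta)\mapsto(\xi\otimes\eta,\xi\otimes\eta')$ is surjective. By \eqref{Z} and \eqref{grass}, $X_k(\ell)=0$ for $k\neq i,j$, and $X_i(\ell)^2=-X_j(\ell)^2\neq0$. Hence $t_i^2+t_j^2=0$. This holds for all $i\neq j$, so every $t_k$ is zero.

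Thus the $X_i$ are coordinates on $\wedge^2W$, and \eqref{grass} is the equation of the Grassmannian of lines. Take any basis of $V$, with Klein coordinates $X_i^\circ$. The form $\sum(X_i^\circ)^2=4(z_{01}z_{23}-z_{02}z_{13}+z_{03}z_{12})$ defines the same quadric, so after rescaling the basis it equals $\sum X_i^2$. Changing the sign of $X_6$ if necessary, the two coordinate systems differ by an element of $SO(\wedge^2W)$. Since $SL(W)\to SO(\wedge^2W)$ is surjective, a change of basis makes them equal.
\eop

\medskip
This completes the proof of Theorem \ref{main}.

\subsection{Remarks.}
The line geometry used in \cite{GP} can be recovered from the formulas above.

First, our coordinates are of the kind chosen there: $S$ is the singular surface of the quadratic line complex $\sum X_i^2=\sum\la_iX_i^2=0$. That surface is the quartic formed by the points at which the cone of lines of the complex degenerates (\cite[Ch.~6]{GH}). Indeed, by \eqref{grass} the coefficient of $x^4$ on the left of \eqref{key} is $\sum\la_iX_i(\ell)^2$. So $\ell$ belongs to the complex whenever $A$ contains a given point over $x=\infty$. For a fixed general $\xi$, these $\eta$ are dense in a translate of $\Theta$ through $\xi'$. This translate and the opposite one form a reduced member of $|2\Theta|$, so $\delta$ maps it onto a plane quartic through $\delta(\xi)$. The cone at $\delta(\xi)$ therefore contains a plane. Thus $S$ lies in the singular surface, and the two quartics coincide.

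Second, let $q$ be general. By \eqref{adj} and \eqref{HQ}, the conic $H_i=0$ in $\PP U$ is a pair of lines meeting at $\e_i\notin S$. By Theorem \ref{main}(i) it cuts out an even divisor on $D_E$, which is an \'etale cover of $S\cap\PP U$. So both lines are bitangents of this quartic. These are the six pairs of bitangents from which the $H_i$ were found in \cite{GP}. In \cite{H2} the vertex $\e_i$ is identified, using the explicit hamiltonians, with the Higgs field vanishing at $w_i$.

\end{document}
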